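\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{Correlation functions of admissible affine vertex algebras}
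\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every simple Lie algebra $\g$ and every boundary admissible level $k=-h^\vee+h^\vee/q$, we construct a full (non-chiral) Wess--Zumino--Witten model on the Riemann sphere with chiral algebra $V_k(\g)$. Its primary fields form the representation of the complex group $G$ whose Harish-Chandra bimodule is Zhu's algebra of $V_k(\g)$. We prove that:
1) all its correlation functions are smooth, single-valued and crossing symmetric;
2) the two-point function is nondegenerate;
3) the operator product expansion holds to all orders and closes, without logarithms, on finitely many sectors;
4) the character of the space of states is the diagonal modular invariant of Kac and Wakimoto.
At an arbitrary admissible level, 1)--3) hold for the sectors in the affine Weyl group orbit of the vacuum.
\end{abstract}

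\maketitle

\section{Introduction}

Throughout, $\g$ is a finite dimensional simple Lie algebra over $\C$, $G$ is the corresponding simply connected group, $\affg$ is the affinization of $\g$, and $V_k(\g)$ is the simple affine vertex algebra at an admissible level $k$.

Kac and Wakimoto \cite{KW} discovered that the characters $\chi_\lam$ of admissible highest weight modules are modular. The finite sum $\sum_\lam|\chi_\lam|^2$ therefore looks like the partition function of a Wess--Zumino--Witten model at the fractional level $k$. One would like to find a conformal field theory that has this partition function.

Highest weight modules are only a small part of the representation theory. Zhu's algebra $A$ of $V_k(\g)$ is infinite dimensional when $k\notin\Z$, and each $A$-module gives a positive energy representation. For $\g=\mathfrak{sl}_2$, Creutzig and Ridout \cite{CR} obtained a Verlinde formula by including relaxed highest weight modules, and the weight modules are now known to form a ribbon category \cite{CMY}. With the aim of extending this to higher rank, Arakawa, Futorny and Ramirez \cite{AFR} constructed large families of simple weight $A$-modules, many with infinite dimensional weight spaces. Those with finite dimensional weight spaces were classified in \cite{KR}, and the modular properties of $V_{-3/2}(\mathfrak{sl}_3)$ were studied in \cite{KRW}. Conformal blocks in genus one are treated in \cite{AvEL,AL}.

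These results concern the chiral half of the theory. A full theory must combine the holomorphic and antiholomorphic halves into single-valued correlation functions that are closed under the operator product expansion. For strongly rational vertex algebras this was done by Huang and Kong \cite{HK}. At fractional level, monodromy invariant four-point functions were computed for $\mathfrak{sl}_2$ in the physics literature \cite{An,FGP,PRY}. Apart from free field examples, we know of no construction in higher rank that includes the non-ordinary sectors.

In this paper we give such a construction for every $\g$. We do not choose a class of $A$-modules. Instead we regard $A$ itself as a Harish-Chandra bimodule, that is, as a representation of the real Lie group $G$, and take its smooth vectors as primary fields. More precisely, for every boundary admissible level we obtain:

\noindent - a space of states with one sector for each primitive ideal of $A$, realized by generalized functions on the moduli of $G$-bundles on $\PP^1$ (Proposition \ref{Pro:primary});

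\noindent - single-valued, symmetric $n$-point functions with a nondegenerate two-point function (Theorem \ref{Th:main}(a)--(c)); as functions of the bundle they are the only solutions of the Ward identities, up to scalars (Proposition \ref{Pro:unique});

\noindent - an operator product expansion that closes on this space (Theorem \ref{Th:main}(d));

\noindent - the equality of its character with the modular invariant $\sum_\lam|\chi_\lam|^2$ (Theorem \ref{Th:main}(e) and Corollary \ref{Co:modular}).

The construction works at every admissible level, but away from the boundary levels it gives only the sectors in the affine Weyl group orbit of the vacuum. The operator product expansion is proved as an asymptotic expansion; we do not claim that it converges. We do not construct correlation functions in positive genus.

The method is to apply the loop group to the generalized function $|\vartheta|^{2k}$, where $\vartheta$ is the theta function. The idea that averages of spectral flow operators are Hecke operators, and define local fields, comes from the analytic Langlands correspondence \cite{EFK,GW}; see \cite{GT,AFW} for non-critical levels. Our intertwining integrals are an analytic form of the complex powers of \cite{MFF}. The proof of the operator product expansion adapts Casselman's method for the asymptotics of matrix coefficients \cite{Ca}, with Zhu's algebra providing the indicial equation. The algebraic input is Arakawa's classification \cite{Ar} and its refinements \cite{AvE,AL}.

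\section{Admissible representations and the space of states}

\subsection{Admissible affine vertex algebras}
Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n$, and let $B\subset G$ have Lie algebra $\h\oplus\n$. Put $x_m=xt^m$ and $\wh\n=\n+t\g[t]$. Let $\wh W=W\ltimes Q^\vee$ and $\widetilde W=W\ltimes P^\vee$, with shifted action $\circ$. Weights of $\affg$ have level $k$ and are taken modulo $\delta$; we identify them with their restrictions to $\h$.

Fix an admissible number $k=-h^\vee+p/q$, and write
\[
V=V_k(\g)=V^k(\g)/\mc I,\qquad A=A(V)=U(\g)/I_k,\qquad \Lam=k\Lam_0 .
\]
A $V$-module is a smooth $\affg$-module of level $k$ on which the modes of all elements of $\mc I$ vanish. Let $Pr_k$ be the finite set of weights $\lam$ whose integral root system is $\widetilde W$-conjugate to that of $\Lam$ and which are regular dominant:
\begin{align}\label{eq:dominant}
\bra\lam+\wh\rho,\alpha^\vee\ket\notin\{0,-1,-2,\dots\}\quad\text{for every positive real root }\alpha .
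\end{align}
We write $[\lam]=Pr_k\cap W\circ\lam$. Let $M(\lam)$ and $L(\lam)$ be the Verma and simple $\g$-modules, and $J_\lam$ the annihilator of $L(\lam)$. Let $\wh L(\lam)$ be the simple $\affg$-module and $h_\lam\in\mathbb Q$ its lowest conformal weight. For an $A$-module $E$, let $\mathbf L(E)$ be the induced $V$-module with top component $E$.

\begin{Th}\label{Th:known}
\begin{enumerate}
\item[(i)] \textup{(\cite{Ar})} The highest weight $V$-modules are exactly the $\wh L(\lam)$ with $\lam\in Pr_k$. Every $A$-module in the category $\mc O$ is a direct sum of modules $L(\lam)$ with $\lam\in Pr_k$.
\item[(ii)] \textup{(\cite{AFR}, \cite[Theorem 3.4]{AvE})} The ideals $J_\lam$ are maximal, depend only on $[\lam]$, and $A=\prod_{[\lam]}U(\g)/J_\lam$.
\item[(iii)] \textup{(\cite[Theorems B and 3.6]{AL})} For every $A$-module $E$, the canonical map from $\mathbf L(E)$ to the $V$-module coinduced from $E$ is bijective.
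\end{enumerate}
\end{Th}

Give $x_m$ degree $m$. A vector has \emph{positive energy} if it is killed by all elements of $U(t\g[t])$ of sufficiently large degree. Let $M_{top}$ be the space of $t\g[t]$-invariants of $M$.

\begin{Co}\label{Co:positive}
Let $M$ be a $V$-module generated by vectors of positive energy. Then $M=\mathbf L(M_{top})$, and $L_0$ is diagonalizable on $M$ with eigenvalues in $\bigcup_{\lam\in Pr_k}(h_\lam+\Z_{\geq0})$.
\end{Co}

\begin{proof}
All vectors of $M$ have positive energy. By Theorem \ref{Th:known}(ii), $M_{top}$ is killed by $b(L_0)$, where $b$ is the polynomial with simple roots $h_\lam$. If $v$ is killed by all elements of degree $>m$, then $b(L_0-m)v$ is killed by all elements of degree $\geq m$. Hence $L_0$ is locally finite with eigenvalues in the stated set, and $M$ is $\Z_{\geq0}$-gradable. By Theorem \ref{Th:known}(iii), the module induced from the lowest component is a direct summand of $M$. Repeating this in each degree gives $M=\mathbf L(E)$ for some $E$. A coinduced module has no invariants in positive degree, so $E=M_{top}$.
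\end{proof}

By a \emph{bimodule} over $\affg$, $V$ or $A$ we mean a module over two commuting copies. Operators from the second copy carry a bar. For an $A$-bimodule $E$, let $\LL(E)$ be the $V$-bimodule obtained by applying $\mathbf L$ for both copies.

\subsection{Representations of the complex group}
Regard $G$ as a real Lie group with maximal compact subgroup $G_c$. Using the split real form, identify its complexified Lie algebra with $\g\times\g$. A \emph{representation} $X$ of $G$ will mean a smooth Fr\'echet representation of moderate growth and finite length. Let $X^{-\infty}$ be its space of distribution vectors. By the Casselman--Wallach theorem \cite{Wa}, both $X$ and $X^{-\infty}$ are exact functors of the module of $G_c$-finite vectors. The Chevalley anti-involution turns that module into a Harish-Chandra bimodule.

For $\lam\in Pr_k$ put
\[
\mc C_\lam=\{F\in C^\infty(G)\mid F(gb)=|b^\lam|^2F(g)\text{ for }b\in B\}.
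\]
Evaluation at $1$ is a $B$-eigenvector of weight $(\lam,\lam)$ in the dual space $\mc C_\lam'$. It generates $\mc C'_\lam$ over the algebra $\mc E'(G)$ of compactly supported distributions.

\begin{Lem}\label{Lem:group}
\begin{enumerate}
\item[(i)] A representation of $G$ killed by both copies of $I_k$ is completely reducible.
\item[(ii)] The largest Hausdorff quotient of $\mc C_\lam'$ killed by both copies of $I_k$ is $\Pi_\lam^{-\infty}$, where $\Pi_\lam$ is the irreducible spherical representation with Harish-Chandra bimodule $U(\g)/J_\lam$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) By Theorem \ref{Th:known}(ii) we may assume that the Harish-Chandra bimodule is killed by some $J_\lam$ on the right. Since $\lam$ is regular dominant, $-\otimes_{U(\g)}M(\lam)$ is an equivalence from Harish-Chandra bimodules with this right central character to a sum of blocks of $\mc O$ \cite[Theorem 5.9]{BG}. Now apply Theorem \ref{Th:known}(i).

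(ii) Taylor expansion at $1$ identifies the $G_c$-finite parts of $\mc C_\lam$ and $(M(\lam)\otimes M(\lam))^*$. We have $M(\lam)/I_kM(\lam)=L(\lam)$. Hence the $G_c$-finite dual of the quotient in question is the $G_c$-finite part of $(L(\lam)\otimes L(\lam))^*$. This is the space of $\operatorname{ad}\g$-finite endomorphisms of $L(\lam)$, which equals $U(\g)/J_\lam$ because $\lam$ is dominant \cite[6.9]{Ja}. It is simple and has a $G_c$-fixed vector, and the assertion follows.
\end{proof}

\subsection{The main theorem}
Put $\mc X_k=Pr_k\cap\wh W\circ\Lam$. The \emph{space of states} is
\begin{align}
\mc H=\bigoplus_{[\lam]\subset\mc X_k}\LL(\Pi_\lam)=\bigoplus_{h,\bar h}\mc H_{h,\bar h},
\end{align}
where $\mc H_{h,\bar h}$ is the joint eigenspace of $L_0$ and $\bar L_0$. Each $\mc H_{h,\bar h}$ is a representation of $G$, and it vanishes unless $h-\bar h\in\Z$. The summand for $\lam=\Lam$ is $V\otimes V$, with vacuum $\mathbf 1$.

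The level is a \emph{boundary level} if $p=h^\vee$ and $q$ is prime to $h^\vee$ and to the lacing number of $\g$.

\begin{Lem}\label{Lem:boundary}
At a boundary level $\mc X_k=Pr_k$. Thus the Harish-Chandra bimodule of the top component of $\mc H$ is $A$.
\end{Lem}

\begin{proof}
By \cite{KW} (see \cite[\S2.3]{AFR}), each element of $Pr_k$ is $y\circ\Lam$ with $y\in\widetilde W$. Moreover $y$ may be replaced by $yt_{q\varpi}w$, for any minuscule coweight $\varpi$ and a suitable $w\in W$. Every prime divisor of $|P^\vee/Q^\vee|$ divides $h^\vee$ or the lacing number. So $q$ is invertible on $P^\vee/Q^\vee$, and we can take $y\in\wh W$.
\end{proof}

Let $c$ be the central charge of $V$. Put $\mathsf q=e^{2\pi i\tau}$ and $\chi_\lam(\tau,\xi)=\tr_{\wh L(\lam)}e^{2\pi i\xi}\mathsf q^{L_0-c/24}$ for $\xi\in\h$.

\begin{Th}\label{Th:main}
Let $k$ be admissible. There are functions $\bra v_1(z_1)\cdots v_n(z_n)\ket$, multilinear in $v_1,\dots,v_n\in\mc H$, smooth and single-valued in the distinct points $z_1,\dots,z_n\in\C$, with the following properties.
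\begin{enumerate}
\item[(a)] They are symmetric in the pairs $(v_i,z_i)$. Inserting $\mathbf 1$ does not change them, and $\bra\mathbf 1(z)\ket=1$.
\item[(b)] Applying $\partial_{z_i}$ amounts to replacing $v_i$ by $L_{-1}v_i$. If $x\in\g$ and $f$ is a rational function with no poles on $\PP^1\setminus\{z_1,\dots,z_n\}$, then
\[
\sum_i\big\bra v_1(z_1)\cdots\big((x\otimes f(z_i+t))v_i\big)(z_i)\cdots v_n(z_n)\big\ket=0 .
\]
The antiholomorphic analogues also hold.
\item[(c)] The bilinear form $\bra v_1(1)v_2(0)\ket$ on $\mc H$ is nondegenerate.
\item[(d)] Given $v_1\in\mc H_{h_1,\bar h_1}$ and $v_2\in\mc H_{h_2,\bar h_2}$, there are unique $v_{h,\bar h}\in\mc H_{h,\bar h}$ such that, for any further insertions, as $z\to0$,
\[
\bra v_1(z_2+z)v_2(z_2)\cdots\ket\sim\sum_{h,\bar h}z^{h-h_1-h_2}\,\bar z^{\bar h-\bar h_1-\bar h_2}\,\bra v_{h,\bar h}(z_2)\cdots\ket .
\]
That is, for each $r$, subtracting the finitely many terms of total exponent $<r$ leaves $O(|z|^r)$.
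\item[(e)] Let $\Theta_{h,\bar h}$ be the Harish-Chandra character of $\mc H_{h,\bar h}$. If $\im\alpha(\xi)<0$ for all positive roots $\alpha$ of $\g$, then, as series in $\mathsf q$ and $\bar{\mathsf q}$,
\[
\sum_{h,\bar h}\Theta_{h,\bar h}(e^{2\pi i\xi})\,\mathsf q^{h-c/24}\,\bar{\mathsf q}^{\bar h-c/24}=\sum_{\lam\in\mc X_k}|\chi_\lam(\tau,\xi)|^2 .
\]
\end{enumerate}
\end{Th}

As usual, (b) and the Sugawara formula imply the Knizhnik--Zamolodchikov equations and M\"obius covariance. Since $\mc H$ is a bimodule over the simple quotient $V$, all null vectors decouple. Crossing symmetry is the combination of (a) and (d).

\begin{Rem}
Let $\g=\mathfrak{sl}_3$ and $k=-3/2$. There are four admissible weights and two sectors. One is $V\otimes V$. The other belongs to the minimal nilpotent orbit, and its primary fields are the smooth half-densities on $\C\PP^2$.
\end{Rem}

\section{Generalized functions on the moduli of bundles}

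\subsection{The space $\mc F$}
Let $\Bun$ be the stack of $G$-bundles on $\PP^1$ and $\Bun^\circ$ the dense open substack of trivial bundles. Let $\mc L$ be the positive generator of the Picard group of $\Bun$. Up to a scalar it has a unique nonzero section $\vartheta$ \cite{LS}, and $\vartheta$ trivializes $\mc L$ on $\Bun^\circ$.

For an open substack $\mc U\subset\Bun$ and an effective divisor $D$ on $\PP^1$, let $\mc U_D$ be the smooth stack of bundles in $\mc U$ with a trivialization on $D$. Generalized functions pull back along submersions, so they make sense on smooth stacks. Let $\mc F(\mc U)$ be the union, over all $D$, of the spaces of generalized sections of $|\mc L|^{2k}$ on $\mc U_D$. We call $D$ a \emph{conductor} of such a section, and put $\mc F=\mc F(\Bun)$.

For $z\in\PP^1$, the loop group at $z$ acts by regluing on bundles trivialized on the formal disc at $z$. Its basic central extension $\wh G_z$ acts on $\mc L$, and the actions at different points commute. Each element of $\wh G_z$ gives smooth maps $\Bun_{D'}\to\Bun_D$ for $D'$ large, so $\wh G_z$ acts on $\mc F$. If $g$ runs through an algebraic family, then the $g\phi$ have a common conductor and depend smoothly on $g$. They can therefore be integrated against compactly supported distributions.

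Differentiation gives a holomorphic and an antiholomorphic action of $\affg$ at each point. Both are smooth of level $k$, and both are defined on every $\mc F(\mc U)$. At $z\in\C$ we use the coordinate $t-z$.

\begin{Def}
An element $\phi\in\mc F(\mc U)$ is \emph{unramified} at $z$ if it has a conductor not containing $z$. It is \emph{admissible} at $z$ if it is killed by the modes of $\mc I$ in both actions at $z$. It has \emph{highest weight $(\lam,\lam')$} at $z$ if it is killed by both copies of $\wh\n$ and has weight $(\lam,\lam')$.
\end{Def}

The elements admissible at $z$ form a $V$-bimodule. The elements unramified outside $0$ are generalized functions on $G[t^{-1}]\backslash\wh G_0$, and $\vartheta$ is the highest matrix coefficient of the basic representation.

\begin{Lem}\label{Lem:twist}
Admissibility at $z$ is preserved by all the groups $\wh G_y$, $y\in\PP^1$, and by the integrals just described.
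\end{Lem}

\begin{proof}
Only the case $y=z$ needs an argument. By the commutator formula, the span of the modes of $\mc I$ is stable under $\operatorname{ad}(e_\alpha\otimes f)$ for each root vector $e_\alpha$. This operator is locally nilpotent there, because $V^k(\g)$ is integrable over $G[[t]]$. Hence the root subgroups preserve admissibility, and they generate the loop group. For a fixed conductor the modes act by differential operators, so they commute with integration.
\end{proof}

\subsection{Highest weight vectors}
Let $\mu\in Pr_k$, and let $\mu^*$ be its image under the diagram automorphism $-w_0$. Suppose that $\phi$ is unramified outside $\{0,\infty\}$ and has highest weight $(\mu^*,\mu^*)$ at $\infty$. Let $\wh B$, $\wh B_-$ be the opposite Iwahori subgroups of $\wh G_0$. After translation by $w_0$ at $\infty$, $\phi$ is a generalized function on $\wh G_0$ with $\phi(bg)=|b^\mu|^2\phi(g)$ for $b\in\wh B_-$. Thus it lives on the thick flag variety $\wh B_-\backslash\wh G_0$. That variety is the union of the cells $X_w=\wh B_-\backslash\wh B_-w^{-1}\wh B$, $w\in\wh W$, of codimension $\ell(w)$.

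\begin{Lem}\label{Lem:Bruhat}
Let $0\neq\phi\in\mc F(\mc U)$ be as above, of highest weight $(\lam,\lam')$ at $0$, with $\lam'\in Pr_k$. Then $\lam'=w\circ\mu$ for a unique $w\in\wh W$, and the support of $\phi$ is the closure of $X_w$. If moreover $\lam\in Pr_k$ or $w=1$, then $\lam=\lam'$, and $\phi$ is determined up to a scalar.
\end{Lem}

\begin{proof}
The support is a union of cells. Let $X_w$ be one that is open in the support. The translated big cell around $X_w$ is a product $N'\times N''$. Here $N'$ is a unipotent group of dimension $\ell(w)$, $N''$ is a subgroup of the unipotent radical of $\wh B$, and $X_w=\{1\}\times N''$. Since $\phi$ is $N''$-invariant, on this neighbourhood it is a finite sum of derivatives of the delta function of $1\in N'$.

Thus $\phi$ restricts to an element of $\mc M_w\otimes\overline{\mc M}_w$, where $\mc M_w$ is spanned by the holomorphic derivatives of the delta function times holomorphic polynomials on $N''$. This is the local cohomology module of the cell. It lies in the category $\mc O$ of $\affg$ and has the character of the Verma module of highest weight $w\circ\mu$ (see \cite{KT}). So it has the same composition factors as that Verma module. By the Kac--Kazhdan theorem \cite{KK}, the highest weight of any factor other than the top one violates \eqref{eq:dominant}. Hence a singular vector of $\mc M_w$ with weight in $Pr_k$ is a multiple of the delta function and has weight $w\circ\mu$.

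This proves $\lam'=w\circ\mu$. The stabilizer of $\mu+\wh\rho$ in $\wh W$ is generated by reflections, so it is trivial by \eqref{eq:dominant}. Therefore $w$ is unique, and $X_w$ is dense in the support.

If $\lam\in Pr_k$, the same argument applies to the first factor. If $w=1$, then $N'$ is trivial. In both cases $\phi$ is a multiple of the delta function near $X_w$, so $\lam=\lam'$. Given two such elements, some nontrivial linear combination vanishes near $X_w$. It is then zero by the first assertion.
\end{proof}

\subsection{The vacuum}
On any quasi-compact $\mc U$, the section $|\vartheta|^{2s}$ continues meromorphically in $s$ as a generalized section \cite{Be}.

\begin{Pro}\label{Pro:vacuum}
The family $|\vartheta|^{2s}$ has no pole at $s=k$. Its value $Z\in\mc F$ is unramified and admissible at every point.
\end{Pro}

\begin{proof}
We apply Lemma \ref{Lem:Bruhat} with $\mu=\lam'=\Lam$, so that $w=1$. The leading coefficient at a pole would be unramified and supported on $\vartheta=0$. This contradicts the lemma.

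Now consider the highest weight module generated by $Z$ under the holomorphic action at $0$. A singular vector in it has highest weight $(\lam,\Lam)$ for some $\lam$. By the lemma it is a multiple of $Z$. So the module is simple and equals $V$. The same argument applies to the antiholomorphic action and to any other point.
\end{proof}

\subsection{Intertwining operators}\label{subsec:T}
Let $\alpha_i$ be a simple root of $\affg$. Let $x_{\pm i}(u)$ and $\dot s_i$ be the standard elements of the corresponding $SL_2(\C)\subset\wh G_z$. Suppose that $\phi\in\mc F$ has highest weight $(\lam,\lam)$ at $z$, and that $a=\bra\lam,\alpha_i^\vee\ket$ is real and not an integer. Put
\begin{align}
T_i\phi=\int_\C x_i(u)\dot s_i\,\phi\;d^2u .
\end{align}
In the coordinate $v=1/u$ the integrand is $|v|^{-2a-4}x_{-i}(v)\phi\,d^2v$. We interpret $|v|^{-2a-4}$ by analytic continuation, which is possible since $a\notin\Z$.

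This is the standard intertwining operator of $SL_2(\C)$. So $T_i\phi$ is fixed by the $x_i(u)$, has weight $(s_i\circ\lam,s_i\circ\lam)$, and $T_iT_i\phi$ is a nonzero multiple of $\phi$. The unipotent radical of the $i$-th minimal parahoric subgroup fixes the integrand. Hence $T_i\phi$ is again a highest weight vector.

Let $\lam=w\circ\Lam\in\mc X_k$, and fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$. If $\beta>0$ and $w\beta<0$, then
\[
\bra\Lam+\wh\rho,\beta^\vee\ket=-\bra\lam+\wh\rho,(-w\beta)^\vee\ket
\]
is not an integer, by \eqref{eq:dominant} for $\Lam$ and for $\lam$. Therefore
\[
T_{\lam,z}=T_{i_1}\cdots T_{i_l}
\]
is defined. It is a bijection from vectors of highest weight $(\Lam,\Lam)$ at $z$ to vectors of highest weight $(\lam,\lam)$ at $z$. It commutes with the actions at other points. By Lemma \ref{Lem:twist}, it and its inverse preserve admissibility. We put $Z_\lam=T_{\lam,0}Z\neq0$.

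\section{Construction of correlation functions}

\subsection{Classification of primary vectors}
Let $\mc P$ be the space of elements of $\mc F$ that have conductor $[0]$ and are admissible at $0$. The group $G$ acts on $\mc P$ by changing the trivialization, and both copies of $I_k$ act by zero.

\begin{Pro}\label{Pro:primary}
We have $\mc P=\bigoplus_{[\lam]\subset\mc X_k}\mc E'(G)Z_\lam$, and $\mc E'(G)Z_\lam\cong\Pi_\lam^{-\infty}$.
\end{Pro}

\begin{proof}
The vector $Z_\lam$ defines a nonzero continuous map $\mc C_\lam'\to\mc P$. By Lemma \ref{Lem:group}(ii) its image $\mc E'(G)Z_\lam$ is a copy of $\Pi_\lam^{-\infty}$. If $\mu\in[\lam]$, then $\Pi_\mu\cong\Pi_\lam$, so this image contains a highest weight vector of weight $(\mu,\mu)$. By Lemma \ref{Lem:Bruhat} that vector is a multiple of $Z_\mu$. Hence the image depends only on $[\lam]$. Different classes have different infinitesimal characters, so the sum is direct.

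It remains to show that every $\phi\in\mc P$ lies in the sum. Suppose $\phi\neq0$. Choose a bundle $\eta$ and an open $\mc U$ that meets the support of $\phi$ in $\Bun$ only in $\eta$. Let $S\to\mc U$ be a miniversal deformation of $\eta$. Trivializing the fibre at $0\in\PP^1$ gives a smooth map $S\times G\to\mc U_{[0]}$. The image of $\Aut\eta$ in $G$ is a parabolic subgroup, which we may assume contains $B$. As $B\backslash G$ is compact, $\phi$ has finite transversal order, and its pullback is
\begin{align}\label{eq:jets}
\sum_{|j|\leq m}\phi_j(g)\,\partial^j\delta(s),\qquad\phi_j\in\mc D'(G).
\end{align}

Let $\mc Q$ be the space of all admissible generalized sections on $\mc U_{[0]}$ that are supported over $\eta$ and have the form \eqref{eq:jets}. We claim that $\mc Q=X^{-\infty}$ for a representation $X$ of $G$.

Each infinitesimal automorphism of $\eta$ extends to a right $G$-invariant vector field on $S\times G$, lifted to $\mc L$, which kills all pullbacks. Along $s=0$ this field is an infinitesimal left translation, and every element $\zeta$ of the Lie algebra of $B$ occurs. Comparing coefficients in \eqref{eq:jets}, we find that $\zeta\phi_j$ is a fixed linear combination of the $\phi_{j'}$ with $|j'|\geq|j|$ and of first order left derivatives of the $\phi_{j'}$ with $|j'|>|j|$.

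Let $E$ be the span of the $G$-maps $\mc Q\to\mc D'(G)$ that send an element to a left derivative of $\phi_j$ of order at most $|j|$. By the previous paragraph the finite dimensional space $E$ is stable under left translation by $B$. So $\mc Q$ is a closed $G$-stable subspace of $\Hom_B(E,\mc D'(G))$. The latter is the space of distribution vectors of an induced representation of finite length. This proves the claim.

By Lemma \ref{Lem:group}(i), $X$ is a direct sum of irreducible representations $Y$. By Casselman's subrepresentation theorem \cite{Ca}, each $Y^{-\infty}$ contains a $B$-eigenvector. Its two weights lie in $Pr_k$ by Theorem \ref{Th:known}(i). By Lemma \ref{Lem:Bruhat} it is a multiple of $Z_\mu|_{\mc U}$ for some $\mu\in\mc X_k$, and $Z_\mu$ is supported over the closure of $\eta$. Hence $Y^{-\infty}$ is the restriction of $\mc E'(G)Z_\mu$.

We can therefore subtract from $\phi$ an element of $\sum_\mu\mc E'(G)Z_\mu$ so as to remove $\eta$ from its support, without adding new points. The argument also shows that $\eta$ is the generic point of the support of one of the finitely many $Z_\mu$. So we reach $0$ after finitely many steps.
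\end{proof}

It follows that $C_c^\infty(G)\mc P=\bigoplus_{[\lam]}\Pi_\lam$. By Corollary \ref{Co:positive}, the bimodule generated by this space is $\mc H$. From now on we identify
\begin{align}\label{eq:H}
\mc H=C_c^\infty(G)\,\LL(\mc P)\subset\mc F .
\end{align}

\subsection{Fields}
Fix a representative $\lam$ of each class in $\mc X_k$. Let $z\in\C$, and let $\phi\in\mc F$ be unramified and admissible at $z$. By Lemma \ref{Lem:group}(ii), the formula
\begin{align}\label{eq:field}
\Phi(fZ_\lam,z)\phi=\int_Gf(g)\;g\,T_{\lam,z}\phi\;dg,
\end{align}
where $g$ acts at $z$, defines a $G$-map $\Pi_\lam^{-\infty}\to\mc F$. It is injective if $\phi\neq0$. By the universal property of $\LL$, its restriction to $\Pi_\lam$ extends uniquely to a bimodule map on $\LL(\Pi_\lam)$. This defines $\Phi(v,z)\phi$ for all $v\in\mc H$, and $\Phi(v,0)Z=v$.

The operator $\Phi(v,z)$ is built from the action at $z$ alone. So it preserves admissibility and unramifiedness at other points, and fields at different points commute. By Proposition \ref{Pro:vacuum} we may form
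\begin{align}\label{eq:product}
\Phi(v_1,z_1)\cdots\Phi(v_n,z_n)Z\in\mc F .
\end{align}

Suppose first that $v_i=f_iZ_{\lam_i}$ with $f_i\in C_c^\infty(G)$. Over $\Bun^\circ$, the element \eqref{eq:product} is the convolution of $f_1\otimes\dots\otimes f_n$ with the generalized function $T_{\lam_1,z_1}\cdots T_{\lam_n,z_n}Z$ on $G^n$. So it is a smooth function. It is also smooth in the $z_i$, because pullbacks of $Z$ along a smooth family of submersions vary smoothly. For general $v_i$ we apply differential operators to such a function.

\begin{Def}
The \emph{correlation function} $\bra v_1(z_1)\cdots v_n(z_n)\ket$ is the value of \eqref{eq:product} at the trivial bundle with its standard trivialization. Here $\mc L$ is trivialized by $\vartheta$.
\end{Def}

Thus correlation functions of primary fields are explicit finite dimensional integrals of $|\vartheta|^{2k}$ over Hecke modifications of the trivial bundle.

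\begin{proof}[Proof of Theorem \ref{Th:main}(a), (b)]
Part (a) follows from the commutativity of the fields and from $\Phi(\mathbf 1,z)=1$.

The Lie algebra of $\g$-valued functions regular outside the $z_i$ fixes the base point. Being perfect, it acts trivially on the fibre of $\mc L$. This gives the second identity in (b).

To differentiate in $z$, we evaluate on bundles trivialized on a fixed neighbourhood of $z$. The operators $\partial_z$ and $L_{-1}$ at $z$ have the same commutator with $x\otimes(t-z)^m$, and both commute with the antiholomorphic copy of $\affg$. So their difference commutes with the action of $\affg\times\affg$ and of the root subgroups at $z$. Both operators kill an element $\phi$ that is independent of $z$ and unramified near $z$. Hence
\begin{align}\label{eq:translation}
\partial_z\Phi(v,z)\phi=\Phi(L_{-1}v,z)\phi,
\end{align}
and similarly for $\partial_{\bar z}$.
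\end{proof}

\subsection{Uniqueness and nondegeneracy}

\begin{Pro}\label{Pro:unique}
Let $\phi\in\mc F$ be unramified outside $z_1,\dots,z_n$. Suppose that at each $z_i$ it is admissible of highest weight $(\lam_i,\lam_i)$, with $\lam_i\in\mc X_k$. Then $\phi$ is a multiple of $T_{\lam_1,z_1}\cdots T_{\lam_n,z_n}Z$.
\end{Pro}

\begin{proof}
Applying the inverses of the $T_{\lam_i,z_i}$, we may assume that all $\lam_i=\Lam$. By Theorem \ref{Th:known}(i), $\phi$ is then killed by both copies of $\g[[t]]$ at each point. So it is unramified, and Lemma \ref{Lem:Bruhat} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}(c)]
By (b), the kernel of the form in the second argument is a sub-bimodule of $\mc H$. Suppose that it is nonzero. Its top component is closed and $G$-stable, so it contains some $\Pi_\lam$.

We have $\lam^*\in\mc X_k$. The element $\Phi(Z_{\lam^*},1)Z_\lam$ is defined by \eqref{eq:field} and is nonzero. It has highest weight $(\lam^*,\lam^*)$ at $1$ and $(\lam,\lam)$ at $0$. Apply Lemma \ref{Lem:Bruhat} with $\mu=\lam$ and with $1$ in place of $\infty$. We get $w=1$, so this element does not vanish over $\Bun^\circ$. Convolving with suitable test functions at both points gives a nonzero two-point function with second argument in $\Pi_\lam$. This is a contradiction. The first argument is treated in the same way.
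\end{proof}

\section{The operator product expansion}

By translation invariance we take $z_2=0$. We fix $z_3,\dots,z_n$ and let $z_1=z$ tend to $0$.

\subsection{Families and their growth}
Let $\mc U\subset\Bun$ be open and quasi-compact. The stacks $\mc U_D$ with $D=N([z]+[0]+[z_3]+\dots+[z_n])$ form a smooth family $\mc Y_N$ over a neighbourhood of $z=0$ in the affine line. A \emph{family} is a generalized section $\Psi(z)$ of $|\mc L|^{2k}$ on some $\mc Y_N$, defined for small $z\neq0$ and smooth in $z$.

A \emph{chart} is a holomorphic submersion $S\times\Delta\to\mc Y_N$ over a disc $\Delta\ni0$. A family of bundles over $S$, trivialized on fixed neighbourhoods of $0,z_3,\dots,z_n$, gives a map $S\times\Delta\to\mc Y_N$. The charts of this form cover the fibre $z=0$, and in them $\partial_z$ is the ordinary derivative.

We use two notions of size.
\begin{itemize}
\item In the \emph{weak} sense, $\Psi=O(|z|^r)$ means that $|z|^{-r}\Psi(z)$ is bounded in $\mc D'(S)$ as $z\to0$, for every chart.
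\item In the \emph{strong} sense, we take $\mc U=\Bun^\circ$, consider only smooth sections, and require boundedness in $C^\infty(S)$.
\end{itemize}
Both conditions can be checked on charts covering the fibre $z=0$, and neither depends on $N$. Let $\mc A^r$ be the space of families that are $O(|z|^r)$. Everything up to Lemma \ref{Lem:growth} holds in both senses.

Put $P=t(t-z)$ and $R=\C[z,t,P^{-1}]$. For $a\in V^k(\g)$ and $f\in R$ define an operator on families by
\[
a[f]=\operatorname{Res}_{t=0}Y_0(a,t)f\,dt+\operatorname{Res}_{t=z}Y_z(a,t-z)f\,dt .
\]
Here $Y_0$ and $Y_z$ are the vertex operators of the holomorphic actions at $0$ and $z$. There are also antiholomorphic operators, which we will not mention separately.

The Lie algebra $\g\otimes R$ acts by regluing along the divisor $P=0$. This action on the tower $(\mc Y_N,\mc L)$ is defined also at $z=0$; it is the infinitesimal action of the loop group over the square of the curve \cite{BD}. So for $x\in\g$ the operator $x[f]$ is a first order differential operator along the fibres, regular at $z=0$. In particular it preserves $\mc A^r$.

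\begin{Lem}\label{Lem:graded}
All the operators $a[f]$ preserve $\mc A^r$. The operators $x[t^m]$ make $\mc A^r/\mc A^{r+1}$ a smooth $\affg$-bimodule of level $k$. On it, the mode $a_{(m)}$ of any $a\in V^k(\g)$ acts by $a[t^m]$.
\end{Lem}

\begin{proof}
Since $z\mc A^r\subset\mc A^{r+1}$, the action of $x[f]$ on the quotient depends only on $f|_{z=0}$. The commutation relations are immediate. The action is smooth because $x[t^jP^N]$, $j\geq0$, kills families on $\mc Y_N$.

Put $(e_1,e^1)=(t-z,1)$ and $(e_2,e^2)=(1,t)$, so that
\[
\frac1{s-t}=\frac{e_1(s)e^1(t)+e_2(s)e^2(t)}{P(s)-P(t)} .
\]
Expanding in powers of $P(t)/P(s)$ and of $P(s)/P(t)$, we obtain
\begin{align}\label{eq:normal}
(x_{-1}a)[f]=\sum_{j\geq0}\sum_{i=1}^2\Big(x[e_iP^{-j-1}]\,a[e^iP^jf]+a[e_iP^{-j-1}f]\,x[e^iP^j]\Big).
\end{align}
Indeed, the terms in which both residues are taken at the same point give the normally ordered product at that point. The other terms involve the Taylor series of $1/(s-t)$ in the first sum and of $1/(t-s)$ in the second. They cancel, because the actions at $0$ and $z$ commute.

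The sum \eqref{eq:normal} is finite on each family. Modulo $z$ it is the usual formula for the modes of a normally ordered product. The $x_{-1}$ generate $V^k(\g)$ from the vacuum, so the lemma follows by induction.
\end{proof}

\subsection{Existence of expansions}
An element $\psi\in\mc F(\mc U)$ unramified outside $\{0,z_3,\dots,z_n\}$ defines a constant family, on which $a[t^m]$ acts as $a_{(m)}$ at $0$. Suppose that $\alpha-\beta\in\Z$ and $r\leq\alpha+\beta<r+1$. Then
\begin{align}\label{eq:constant}
\psi\mapsto z^\alpha\bar z^\beta\psi\in\mc A^r/\mc A^{r+1}
\end{align}
is an injective bimodule map. Let $\omega$ be the Sugawara vector.

\begin{Pro}\label{Pro:expansion}
Let $\Psi$ be a family lying in some $\mc A^{r}$. Suppose that:
\begin{enumerate}
\item[(1)] $a[t^m]\Psi=0$ for all $a\in\mc I$ and $m\in\Z$;
\item[(2)] $\omega[t]\Psi=(z\partial_z+h_0)\Psi$ for some $h_0\in\mathbb Q$;
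\item[(3)] for each $r'$, all products of operators $x[t^m]$, $m>0$, of sufficiently large total degree send $\Psi$ into $\mc A^{r'}$.
\end{enumerate}
Suppose also that the antiholomorphic analogues hold, with a constant $\bar h_0$. Then
\[
\Psi\sim\sum_{h,\bar h}z^{h-h_0}\,\bar z^{\bar h-\bar h_0}\,\psi_{h,\bar h},
\]
where $h,\bar h\in\bigcup_{\lam\in Pr_k}(h_\lam+\Z_{\geq0})$ and only single-valued monomials occur. The $\psi_{h,\bar h}$ are constant families. At $0$ they are admissible, have positive energy, and have eigenvalues $(h,\bar h)$ for $(L_0,\bar L_0)$.
\end{Pro}

\begin{proof}
We may take $r$ irrational. By (1), (3) and Lemma \ref{Lem:graded}, the class of $\Psi$ in $\mc A^r/\mc A^{r+1}$ has positive energy and generates a $V$-bimodule. By Corollary \ref{Co:positive} it is a finite sum of joint eigenvectors of $L_0$ and $\bar L_0$.

The operator $\omega[t]$ commutes with $\partial_z$ and $\partial_{\bar z}$. So by (2) we can write $\Psi=\sum\Psi_{h,\bar h}$, where each $\Psi_{h,\bar h}\in\mc A^r$ is a polynomial in $z\partial_z$ and $\bar z\partial_{\bar z}$ applied to $\Psi$, and
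\[
(z\partial_z-\alpha)\Psi_{h,\bar h}\in\mc A^{r+1},\qquad(\bar z\partial_{\bar z}-\beta)\Psi_{h,\bar h}\in\mc A^{r+1}.
\]
Here $\alpha=h-h_0$ and $\beta=\bar h-\bar h_0$ are rational. We solve these equations in charts where $\partial_z$ is the ordinary derivative.

If $\alpha-\beta\notin\Z$, then $z\partial_z-\bar z\partial_{\bar z}-(\alpha-\beta)$ has a bounded inverse on functions on a circle. Hence $\Psi_{h,\bar h}\in\mc A^{r+1}$.

If $\alpha-\beta\in\Z$, put $F=z^{-\alpha}\bar z^{-\beta}\Psi_{h,\bar h}$ and $\epsilon=r+1-\alpha-\beta\neq0$. The first derivatives of $F$ in $z$ and $\bar z$ are $O(|z|^{\epsilon-1})$. For $\epsilon<0$ this gives $F=O(|z|^\epsilon)$, so again $\Psi_{h,\bar h}\in\mc A^{r+1}$. For $\epsilon>0$, $F$ has a limit at $z=0$ and differs from it by $O(|z|^\epsilon)$. The limits in different charts are compatible. They define a section $\psi_{h,\bar h}$ on the fibre $z=0$, which vanishes if $\alpha+\beta<r$. In any chart, a constant family differs from its value at $z=0$ by $O(|z|)$. Therefore
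\[
\Psi_{h,\bar h}-z^\alpha\bar z^\beta\psi_{h,\bar h}\in\mc A^{r+1}.
\]

Since \eqref{eq:constant} is an injective bimodule map, $\psi_{h,\bar h}$ has the stated properties. Consequently $z^\alpha\bar z^\beta\psi_{h,\bar h}$ satisfies (1)--(3). Subtracting these terms from $\Psi$ leaves a family in $\mc A^{r+1}$ that satisfies (1)--(3), and we repeat the argument.
\end{proof}

\subsection{Products of fields}
Fix $v_3,\dots,v_n\in\mc H$ and put $\phi=\prod_{j\geq3}\Phi(v_j,z_j)Z$. Fix $d\geq0$. Let $\mc N$ be the span of the families
\begin{align}\label{eq:N}
u_1u_2\int_{G\times G}F(g_1,g_2)\,(g_1T_{\lam_1,z})(g_2T_{\lam_2,0})\phi\;dg_1dg_2 .
\end{align}
Here $F\in C_c^\infty(G\times G)$ and $\lam_1,\lam_2\in\mc X_k$. The operators $u_1$ and $u_2$ are products of negative modes from both copies of $\affg$, of total degree at least $-d$, acting at $z$ and $0$ respectively. The space $\mc N$ is stable under the nonnegative modes at both points. It contains $\Phi(v_1,z)\Phi(v_2,0)\phi$ for $d$ large.

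\begin{Lem}\label{Lem:growth}
There is an $r_0$ such that $\mc N\subset\mc A^{r_0}$.
\end{Lem}

\begin{proof}
By the Chinese remainder theorem, a mode at $0$ or $z$ acts on families on $\mc Y_N$ as $z^{-m}x[f]$, for some $m$ and $f\in R$. Modes at the other points preserve $\mc A^r$. So we may assume that all $n$ insertions are primary.

By \S\ref{subsec:T}, each $T_{\lam_i,z_i}$ is a finite sum of operators $\int\gamma_i(u_i)\,d\nu_i(u_i)$. Here $\gamma_i$ is a morphism from an affine space to $\wh G_{z_i}$, and $\nu_i$ is a compactly supported distribution. Take $N$ large. Cover $\mc Y_N$ by finitely many affine varieties $S$, smooth over $\mc Y_N$, on which $\mc L$ is trivial.

For $z\neq0$, regluing by the elements $g_i\gamma_i(u_i)$ maps the fibre $S_z$ smoothly to $\Bun$. This map depends algebraically on $z$, $g_i$ and $u_i$. The pullback of $\vartheta$ is a function $\sigma$, regular in all the variables for $z\neq0$. The element $\prod_ig_i\gamma_i(u_i)Z$ is the value of $|\sigma|^{2s}$ at $s=k$.

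Bernstein's functional equation \cite{Be} for $\vartheta$ is local in the smooth topology. It therefore gives
\[
b(s)\sigma^s=D(s)\sigma^{s+1},\qquad 0\neq b\in\C[s],
\]
where $D(s)$ differentiates only along $S_z$ and has coefficients regular for $z\neq0$. Iterating, we express the value at $s=k$ as a finite sum of such operators and their conjugates, applied to functions $|\sigma|^{2(k+m)}\log^j|\sigma|$. Take $m$ so large that these functions can be integrated against the $\nu_i$. The function $\sigma$ and all the coefficients have poles of bounded order at $z=0$. This gives the weak estimate, with an exponent independent of $F$.

For the strong estimate, omit the $g_i$. Apply the same argument to $S_z=G(\C[t]/t^N)^n$, which parametrizes trivializations of the trivial bundle. It shows that $|z|^{-r_0}\prod_iT_{\lam_i,z_i}Z$ is bounded in $\mc D'(G^n)$ for some $r_0$. Its convolution with any test function is then bounded in $C^\infty(G^n)$. It remains to note that the map $\mc Y_N\to G\backslash G^n$, which evaluates a trivialization at the $n$ points, is regular at $z=0$.
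\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}(d)]
We first check that a family \eqref{eq:N} satisfies the hypotheses of Proposition \ref{Pro:expansion}, in both senses. Condition (1) holds because the family is admissible at $0$ and at $z$. For (2), note that $\omega[t]$ is the sum of $L_0$ at $0$ and $L_0+zL_{-1}$ at $z$. So (2) follows from the proof of \eqref{eq:translation}, with $h_0$ the sum of the two conformal weights. Finally, a product as in (3) of total degree $m$ maps $\mc N$ into $z^{m-2d}\C[z]\mc N$. So (3) follows from Lemma \ref{Lem:growth}.

Take first $n=2$ and the weak sense, and put $\Psi=\Phi(v_1,z)\Phi(v_2,0)Z$. We obtain coefficients $\psi_{h,\bar h}$ on every quasi-compact $\mc U$. They are compatible, because asymptotic expansions are unique. By Corollary \ref{Co:positive}, their conductors are bounded in terms of $h$ and $\bar h$ alone. So they glue to elements $v_{h,\bar h}\in\LL(\mc P)\subset\mc F$.

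We claim that $v_{h,\bar h}\in\mc H$. Let $G$ act on families by the same constant change of trivialization at $0$ and at $z$. This action extends to $z=0$, so convolution with $C_c^\infty(G)$ commutes with taking coefficients. The family \eqref{eq:N} depends on $F$ only through its image in a smooth principal series of $G\times G$. Thus $\mc N$ is an equivariant image of a smooth Fr\'echet $G$-module. By the Dixmier--Malliavin theorem \cite{DM}, every vector of such a module is a finite sum of convolutions with test functions. Hence $\Psi=\sum_jf_j\Psi_j$ with $f_j\in C_c^\infty(G)$ and $\Psi_j\in\mc N$. The coefficients of the $\Psi_j$ also lie in $\LL(\mc P)$, so the claim follows from \eqref{eq:H}.

We have shown that, in the weak sense and on every quasi-compact $\mc U$,
\begin{align}\label{eq:OPE}
\Phi(v_1,z)\Phi(v_2,0)Z\sim\sum_{h,\bar h}z^{h-h_1-h_2}\,\bar z^{\bar h-\bar h_1-\bar h_2}\,\Phi(v_{h,\bar h},0)Z .
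\end{align}

Now apply $\prod_{j\geq3}\Phi(v_j,z_j)$. These operators are built from regluings at the points $z_j$. Such regluings are smooth maps between the stacks $\mc Y_N$, also at $z=0$, and they send a quasi-compact open substack into another one. So the operators preserve the weak estimates. Hence \eqref{eq:OPE} holds with $\phi$ in place of $Z$ and with the same $v_{h,\bar h}$.

Over $\Bun^\circ$, the family $\Phi(v_1,z)\Phi(v_2,0)\phi$ also has an expansion in the strong sense, by Proposition \ref{Pro:expansion}. It must coincide with the weak expansion. We may therefore evaluate at the base point, which gives (d). The uniqueness of the $v_{h,\bar h}$ follows from (c).
\end{proof}

\section{The character of the space of states}

For a representation $X$ of $G$, let $\mc J(X)$ be the space of vectors in $X^{-\infty}$ that are killed by a power of $\n\times\n$. This is the Casselman--Jacquet module. The functor $\mc J$ is exact and commutes with tensoring by finite dimensional representations, and $\mc J(X)$ has finite length \cite{Ca,Wa}. By the theorem of Hecht and Schmid \cite{HS}, the formal character of $\mc J(X)$ converges to the Harish-Chandra character of $X$ at the torus elements where all positive roots have absolute value $>1$.

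\begin{Lem}\label{Lem:Jacquet}
For $\lam\in\mc X_k$ we have $\mc J(\Pi_\lam)=\bigoplus_{\mu\in[\lam]}L(\mu)\otimes L(\mu)$.
\end{Lem}

\begin{proof}
By Theorem \ref{Th:known}(i), the composition factors have the form $L(\mu)\otimes L(\mu')$ with $\mu,\mu'\in[\lam]$. Since $\mu$ and $\mu'$ are dominant, the generalized weight space of weight $(\mu,\mu')$ is killed by $\n\times\n$. For the same reason, its dimension is the multiplicity of this factor. The centre acts by a regular character, so $\h\times\h$ acts on this space by scalars. By Proposition \ref{Pro:primary} and Lemma \ref{Lem:Bruhat}, the space is zero for $\mu\neq\mu'$ and is spanned by $Z_\mu$ for $\mu=\mu'$. Finally, $Z_\mu$ generates a copy of $L(\mu)\otimes L(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}(e)]
By Theorem \ref{Th:known}(iii), each graded component of $\LL(E)$ is the image of a natural map $F\otimes E\to F^*\otimes E$. Here $F$ is the corresponding finite dimensional component of $U(t^{-1}\g[t^{-1}])^{\otimes2}$. Hence $\mc J$ commutes with $\LL$. Lemma \ref{Lem:Jacquet} now gives
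\[
\bigoplus_{h,\bar h}\mc J(\mc H_{h,\bar h})=\bigoplus_{\mu\in\mc X_k}\wh L(\mu)\otimes\wh L(\mu).
\]
Taking characters proves (e).
\end{proof}

\begin{Co}\label{Co:modular}
At a boundary level, the character of $\mc H$ is the expansion of $\sum_{\lam\in Pr_k}|\chi_\lam(\tau,\xi)|^2$. Multiplied by $\exp\big(-2\pi k\,(\im\xi|\im\xi)/\im\tau\big)$, this function is invariant under $SL_2(\Z)$.
\end{Co}

\begin{proof}
The first assertion follows from Theorem \ref{Th:main}(e) and Lemma \ref{Lem:boundary}. By \cite{KW}, the $\chi_\lam$ with $\lam\in Pr_k$ form a vector valued meromorphic Jacobi form of weight $0$ and level $k$ for a unitary representation of $SL_2(\Z)$. This gives the second assertion.
\end{proof}

\end{document}
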